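# Nonlocal diffusion in planar exterior domains: the complete logarithmic expansion and an optimal algebraic remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=J*u-u$ outside a bounded hole in $\mathbb R^2$, with $u=0$ in the hole. Cortázar, Elgueta, Quirós and Wolanski found the leading large-time term, without a rate, for smooth, radial, compactly supported kernels and data with two moments. We prove their theorem for every centred probability density $J$ of finite variance, under the optimal decay condition on the data. If $J$ has slightly more than two moments, we obtain the expansion to all orders in $1/\log t$, uniformly in space, and sum it to an explicit profile. With three moments of $J$ and one of the data, the remainder is $O(t^{-3/2})$, and we identify its leading term. For bounded, compactly supported kernels and data we also find the exact asymptotics in the region $\sqrt t\ll|x|\ll t$.

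## 1. Introduction

### 1.1 Setting

Throughout, $J\ge0$ is a probability density on $\mathbb R^2$ with mean zero and finite second moment. Its covariance matrix is positive definite, so after a linear change of variables we may assume
$$\int z_iz_jJ(z)\,dz=2\delta_{ij}.$$
For a radial kernel this is the dilation that makes the diffusivity equal to $1$.

The hole $H$ is any bounded measurable set of positive measure, and $\Omega=\mathbb R^2\setminus H$. With $Lf=J*f-f$, we consider
$$\partial_tu=Lu\ \text{ in }\Omega,\qquad u=0\ \text{ in }H,\qquad u(\cdot,0)=u_0 .$$
Let $X=L^1\cap L^\infty$, with norm $\|f\|=\|f\|_1+\|f\|_\infty$, and let $X_\Omega$ be the subspace of functions vanishing on $H$. We always assume $u_0\in X_\Omega$, with no sign condition. Then $u(t)=e^{tL_\Omega}u_0$, where $L_\Omega f=1_\Omega(J*f)-f$. Estimates in $x$ hold almost everywhere.

A star denotes the object associated with the reflected kernel $J(-\cdot)$, and $\gamma$ is Euler's constant. We write
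$$\Gamma(x,t)=\frac{e^{-|x|^2/4t}}{4\pi t},\qquad \Lambda(x)=\log(e+|x|),\qquad w=w(x,t)=\min\{\Lambda(x),\log t\}.$$
For $0<\delta\le1$, condition $(J_\delta)$ means $\int|z|^{2+\delta}J<\infty$. A function $v$ is *stationary* if it is locally bounded, vanishes in $H$, and satisfies $Lv=0$ in $\Omega$.

**Proposition 1.** *There is a unique stationary $\phi$ with $\phi(x)/\log|x|\to1$ at infinity, and $\phi\ge0$. For $j=1,2$ there is a unique stationary $\Phi_j$ such that $\Phi_j-x_j$ is bounded. Under $(J_\delta)$ there is $\rho>0$ such that $\phi(x)=\log(|x|/\rho)+O(|x|^{-\delta/2})$ at infinity.*

The number $\rho$ is a nonlocal logarithmic capacity of $H$. Whenever the integrals converge, set
$$M=\int u_0\phi^*,\qquad \mathbf d=\Big(\int u_0\Phi_1^*,\ \int u_0\Phi_2^*\Big).$$

### 1.2 Previous results

To my knowledge, the best result for this problem is the main theorem of Cortázar, Elgueta, Quirós and Wolanski [1]. They assume that $J\in C_c^2$ is radial and positive in the open ball that supports it, that $H$ is open and contains a ball about the origin, and that $u_0\geq 0$ is bounded with $\int|x|^2u_0<\infty$. They prove
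$$u(x,t)=\frac{4M\phi(x)\Gamma(x,t)}{\log^2t}+o\Big(\frac{\Lambda(x)}{t\log^2t}\Big)\quad\text{uniformly in }x. \tag{1.1}$$
They note that this identifies neither the behaviour when $M=0$ nor the behaviour for $|x|\gg\sqrt t$.

The following is known for related models.

- For lattice walks of finite variance killed on a finite set, Uchiyama [8] obtained the leading term uniformly in the parabolic region, extending Kesten [6]. Hitting times of non-lattice recurrent walks were studied by Port and Stone [7].
- For the local heat equation the leading term goes back to [4, 5]. Uchiyama [9] obtained relative error $O(\log\log t/\log t)$ in the parabolic region, and the leading term for $\sqrt t\ll|x|\ll t$. Cañizo, Gárriz and Quirós [2] obtained the uniform error $O(\phi/(t\log^3t))$, for data with a weighted first moment and smooth holes satisfying a log-Sobolev hypothesis.
- Higher logarithmic orders are known for the Brownian hitting time of a disc and its one-point lattice analogue (see [10]). They are also known for the spatially localized resolvent of the exterior Dirichlet Laplacian [3].

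### 1.3 New results

All asymptotic statements in Theorems A–C are for $t\to\infty$, uniformly in $x\in\mathbb R^2$ unless stated otherwise.

**Theorem A (leading term).** *If $u_0\Lambda\in L^1$, then*
$$u(x,t)=\frac{4M\phi(x)\Gamma(x,t)}{\log^2t}+o\Big(\frac{w}{t\log^2t}\Big).$$
*If $u_0\ge0$ and $u_0\Lambda\notin L^1$, then $t\log^2t\;u(x,t)\to\infty$ uniformly on every bounded set where $\phi$ is bounded away from zero.*

Now assume $(J_\delta)$. For $\vartheta\in(\pi/2,\pi)$, let $\mathcal C_t$ be the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<\vartheta\}$, oriented upwards. Put
$$\mathcal L_t[F]=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}F(\lambda)\,d\lambda .$$
With $\mathrm K_0,\mathrm J_0,\mathrm Y_0$ the Bessel functions, define
$$\kappa(\lambda)=-\log\big(\tfrac12e^\gamma\rho\sqrt\lambda\big),\qquad Q_\lambda(x)=\mathrm K_0(\sqrt\lambda|x|)+\log(|x|/\rho)-\phi(x).$$
For $t>e^{2\gamma}\rho^2/4$, let
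$$U(x,t)=\frac1{2\pi}\mathcal L_t\Big[\frac{Q_\lambda(x)}{\kappa(\lambda)}\Big],\qquad P(t,x,y)=\Gamma(x-y,t)-\frac1{2\pi}\mathcal L_t\Big[\frac{Q_\lambda(x)Q^*_\lambda(y)}{\kappa(\lambda)}\Big].$$
These do not depend on $\vartheta$. Collapsing the contour onto the negative axis, where $\mathrm K_0(\pm is)=-\frac\pi2(\mathrm Y_0(s)\pm i\mathrm J_0(s))$, gives
$$U(x,t)=\frac1{2\pi}\int_0^\infty e^{-ts^2}\,\frac{\phi(x)-\log\frac{|x|}\rho+\frac\pi2\mathrm Y_0(s|x|)-l(s)\mathrm J_0(s|x|)}{l(s)^2+\pi^2/4}\,s\,ds,\qquad l(s)=\log\frac{e^\gamma\rho s}2 .$$

**Theorem B (algebraic remainder).** *Assume $(J_\delta)$.*

1. *For all large $t$ and every $u_0\in X_\Omega$,*
$$\Big\|u(t)-\int P(t,\cdot,y)u_0(y)\,dy\Big\|_\infty\le C\,t^{-1-\delta/2}\|u_0\| .$$
2. *If $|x|^\delta u_0\in L^1$, then $u=MU+O(t^{-1-\delta/2})$.*
3. *If $\delta=1$ and $|x|u_0\in L^1$, then*
$$u(x,t)=MU(x,t)-\mathbf d\cdot\nabla\Gamma(x,t)+o(t^{-3/2}). \tag{1.2}$$

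*If $|x|u_0\in L^1$ and $M=0$, then $u=-\mathbf d\cdot\nabla\Gamma+o(t^{-3/2})$ even without $(J_\delta)$.*

Since $\mathbf d\ne0$ for the indicator function of a distant unit ball, the order $t^{-3/2}$ of $u-MU$ is optimal.

To state the logarithmic expansion, set
$$T=\log\frac{4t}{e^\gamma\rho^2},\qquad \mathcal E(s)=\mathrm K_0(s)+\log\frac s2+\gamma,\qquad Y=\gamma+\log\zeta,$$
$$b_j=-\frac1{2\pi i}\int_{\mathcal C_1}e^\zeta Y^j\,d\zeta,\qquad F_j(z)=\frac1{2\pi i}\int_{\mathcal C_1}e^\zeta\,\mathcal E(2\sqrt{z\zeta})\,Y^j\,d\zeta .$$
The coefficients $b_j$ and $F_j$ do not depend on $J$ or $H$.

**Theorem C (all orders).** *Assume $(J_\delta)$, let $n\ge1$, and suppose $u_0\Lambda^n\in L^1$. Then*
$$u(x,t)=\frac M{\pi t}\sum_{j=0}^n\frac{b_j\phi(x)+F_j(|x|^2/4t)}{T^{j+1}}+o\Big(\frac w{t\,T^{n+1}}\Big). \tag{1.3}$$
*The weight $\Lambda^n$ cannot be replaced by $\Lambda^p$ with $1\le p<n$. If $u_0\Lambda^3\in L^1$, then*
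$$u(x,t)=\frac{4M\phi(x)\Gamma(x,t)}{T^2}+O\Big(\frac w{t\,T^4}\Big), \tag{1.4}$$
*and, uniformly for bounded $x$,*
$$u(x,t)=\frac{M\phi(x)}{\pi t\,T^2}\Big(1-\frac{\pi^2}{2T^2}\Big)+o\Big(\frac1{t\,T^4}\Big). \tag{1.5}$$

Finally, let $W(x,t)=e^{-t}\sum_{n\ge1}t^nJ^{*n}(x)/n!$ be the regular part of the fundamental solution in the whole plane.

**Theorem D (very far field).** *Suppose that $J$ is bounded and that $J$ and $u_0$ have compact support. As $|x|/\sqrt t\to\infty$ and $|x|/t\to0$,*
$$u(x,t)=\frac{M+o(1)}{\log(t/|x|)}\,W(x,t).$$

All four theorems apply under the hypotheses of [1]. On the diffusive scale the error in (1.1) is $o(1/(t\log t))$, and (1.2) replaces it by $o(t^{-3/2})$. By (1.4), the convergence in (1.1) has rate $O(1/\log t)$. This rate is exact if $M\neq0$ and $\rho^2\ne4e^{-\gamma}$. Replacing $\log t$ by $T$ improves it to $O(1/\log^2t)$, which is exact for $M\ne0$ by (1.5).

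**Method.** We reduce the resolvent problem to a Fredholm equation on the hole and split off a rank-one logarithmic singularity. This idea is classical in planar potential theory and low-energy scattering [3], and the outcome resembles Krein's formula for a point interaction [12]. Summing all logarithms through a capacity appears in singular perturbation theory [11]. The main estimate here is Proposition 4, which is uniform in the whole plane and needs only the variance of $J$. Theorem D is the nonlocal counterpart of a result in [9], and uses the same first-entrance decomposition.

## 2. The resolvent in the whole plane

Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\psi=1-\hat J$. Then $\psi\in C^2$, $\psi(\xi)\sim|\xi|^2$ at $0$, and $|\nabla\psi|\le C|\xi|$. Since $J$ is a density,
$$c\min(1,|\xi|^2)\le\operatorname{Re}\psi\le|\psi|\le C\min(1,|\xi|^2).$$
Thus $|\arg\psi|\le\vartheta'$ for some $\vartheta'<\pi/2$. Fix $\vartheta\in(\pi/2,\pi-\vartheta')$. For $|\arg\lambda|\le\vartheta$, the number $\lambda$ and all values of $\psi$ lie in one sector of opening at most $\vartheta+\vartheta'<\pi$. Hence
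$$|\lambda+\psi(\xi)|\ge c\big(|\lambda|+\min(1,|\xi|^2)\big). \tag{2.1}$$
We work in $\Sigma=\{0<|\lambda|\le\lambda_0,\ |\arg\lambda|\le\vartheta\}$ and write $k=|\lambda|^{1/2}$. The constant $\lambda_0\le e^{-2}$ is decreased finitely many times in Sections 2 and 3.

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. By Wiener's lemma, an element of the algebra $\mathcal W=\mathbb C+\widehat{L^1}$ that is bounded away from zero is invertible. This applies to $\psi+\chi(2\,\cdot)$. Therefore
$$\frac{1-\chi}{\lambda+\psi}=\frac{1-\chi}{\lambda+\psi+\chi(2\,\cdot)}$$
is a holomorphic $\mathcal W$-valued function near $\lambda=0$. Its Fourier multiplier $B_\lambda$ satisfies
$$B_\lambda=B_0+O(k^2)\ \text{ on }L^1\text{ and }L^\infty,\qquad B_0f=f+\beta*f,\qquad (1+|x|)\beta\in L^1. \tag{2.2}$$
For the last assertion, note that $\nabla\psi,\nabla\chi\in\widehat{L^1}$, so the quotient rule gives $\nabla\hat\beta\in\widehat{L^1}$.

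For $\lambda\in\Sigma$ the resolvent of $L$ on $X$ is
$$R_\lambda f=B_\lambda f+g_\lambda*f,\qquad g_\lambda(x)=\int\frac{e^{ix\cdot\xi}\chi}{\lambda+\psi}\frac{d\xi}{4\pi^2}.$$
We split $g_\lambda=\ell(\lambda)-a+E_\lambda$, where $\ell(\lambda)=g_\lambda(0)$ and
$$a(x)=\int(1-e^{ix\cdot\xi})\frac\chi\psi\frac{d\xi}{4\pi^2},\qquad E_\lambda(x)=\int(1-e^{ix\cdot\xi})\frac{\lambda\chi}{\psi(\lambda+\psi)}\frac{d\xi}{4\pi^2}.$$
These functions are real for $\lambda>0$. We put $E_0=0$.

**Lemma 2.** *The following hold for $\lambda\in\Sigma$.*

(a) $|g_\lambda(x)|\le C\min\{\log(1/k),\,(k|x|)^{-1}\}$.

(b) $|E_\lambda(x)|\le C\log(1+k|x|)$ *and* $|\nabla E_\lambda|\le Ck$. *Moreover, $E_\lambda(x)=o(k)$ as $\lambda\to0$, locally uniformly in $x$.*

(c) *$\lambda\ell'(\lambda)$ is bounded and tends to $-1/(4\pi)$ as $\lambda\to0$. In particular, $2\pi\ell(\lambda)\sim\log(1/k)$.*

(d) $2\pi a(x)\sim\log|x|$ *at infinity, and* $|\nabla a(x)|\le C\Lambda(x)/(1+|x|)$.

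(e) *Under $(J_\delta)$ there is $c_J\in\mathbb R$ such that, uniformly in $x$,*
$$2\pi\ell(\lambda)=-\tfrac12\log\lambda+c_J+O(k^\delta),\qquad 2\pi E_\lambda(x)=\mathcal E(\sqrt\lambda|x|)+O(k^\delta).$$

*Proof.* (a) The first bound follows from (2.1). One integration by parts gives
$$|x||g_\lambda(x)|\le C\int_{|\xi|\le1}\frac{|\xi|\,d\xi}{(k^2+|\xi|^2)^2}\le \frac Ck .$$

(b) Substituting $\xi=k\eta$ and using (2.1),
$$|E_\lambda(x)|\le C\int_0^\infty\frac{\min(1,k|x|s)}{s(1+s^2)}\,ds,\qquad|\nabla E_\lambda|\le Ck\int_0^\infty\frac{ds}{1+s^2}.$$
This gives both bounds. Take any sequence with $\lambda\to0$, $\lambda/|\lambda|\to\omega$ and $x\to x_0$. By dominated convergence,
$$\frac{E_\lambda(x)}k\to\int\frac{-i\omega\,x_0\cdot\eta}{|\eta|^2(\omega+|\eta|^2)}\frac{d\eta}{4\pi^2}=0,$$
because the integrand is odd.

(c) We have $\lambda\ell'(\lambda)=-(4\pi^2)^{-1}\int\lambda\chi(\lambda+\psi)^{-2}d\xi$. Use the same substitution and $\int\omega(\omega+|\eta|^2)^{-2}d\eta=\pi$.

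(d) Clearly $|\nabla a|\le C\int_{|\xi|\le1}|\xi|^{-1}d\xi<\infty$. For large $|x|$ take $\lambda=|x|^{-2}$. By (a) and (b), $a(x)=\ell(\lambda)+O(1)$, which gives the asymptotics. Integration by parts gives
$$|x||\nabla g_\lambda(x)|\le C\int_{|\xi|\le1}\frac{d\xi}{k^2+|\xi|^2}\le C\log(1/k).$$
Now use $\nabla a=\nabla E_\lambda-\nabla g_\lambda$.

(e) Here $|\psi-|\xi|^2|\le C|\xi|^{2+\delta}$. In the integrals for $\lambda\ell'$ and $E_\lambda$, replace $\psi$ by $|\xi|^2$ and then $\chi$ by $1$. Each integral changes by at most
$$C\int_{\mathbb R^2}\frac{k^2|\xi|^{\delta-2}}{k^2+|\xi|^2}\,d\xi+Ck^2\le Ck^\delta .$$
So $\lambda\ell'=-1/(4\pi)+O(k^\delta)$, and integration along rays and arcs gives the first formula. The second follows from
$$\int(1-e^{ix\cdot\xi})\Big(\frac1{|\xi|^2}-\frac1{\lambda+|\xi|^2}\Big)\frac{d\xi}{2\pi}=\mathcal E(\sqrt\lambda|x|). \tag{2.3}$$
To check (2.3), replace $|\xi|^{-2}$ by $(s+|\xi|^2)^{-1}$. The integral becomes $\frac12\log(\lambda/s)-\mathrm K_0(\sqrt s|x|)+\mathrm K_0(\sqrt\lambda|x|)$. Then let $s\downarrow0$. ∎

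As in (b), formula (2.3) gives $|\mathcal E(\sqrt\lambda|x|)|\le C\log(1+k|x|)$ for all $\lambda$ with $|\arg\lambda|\le\vartheta$.

## 3. The equation on the hole

For $f\in X$ with $f\Lambda\in L^1$ and $\lambda\in\Sigma\cup\{0\}$, put $A_\lambda f=B_\lambda f+(E_\lambda-a)*f$. Then
$$R_\lambda f=\ell(\lambda)\int f+A_\lambda f\qquad(\lambda\in\Sigma).$$
Reflecting $J$ reflects all these kernels. Hence $A_\lambda^*$ and $R_\lambda^*$ are the transposes of $A_\lambda$ and $R_\lambda$ for the bilinear pairing $\langle f,g\rangle=\int fg$.

Functions $\sigma\in L^\infty(H)$ are extended by zero. Define
$$N\sigma(x)=B_0\sigma(x)-\int_H\big(a(x-y)-a(x)\big)\sigma(y)\,dy .$$
By (2.2) and the gradient bounds of Lemma 2,
$$\Big\|R_\lambda\sigma-g_\lambda\int\sigma-N\sigma\Big\|_{L^\infty(\mathbb R^2)}\le Ck\|\sigma\|_\infty,\qquad|N\sigma(x)|\le\frac{C\Lambda(x)}{1+|x|}\|\sigma\|_\infty . \tag{3.1}$$
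If $\int\sigma=0$, then $N\sigma=A_0\sigma$. On $L^\infty(H)\times\mathbb C$ consider
$$\mathcal A_\lambda(\sigma,c)=\Big((A_\lambda\sigma)|_H+c,\ \int\sigma\Big).$$

**Lemma 3.** *For $\lambda_0$ small, $\mathcal A_\lambda$ is invertible for all $\lambda\in\Sigma\cup\{0\}$. The difference $\mathcal A_\lambda^{-1}-\mathcal A_0^{-1}$ is $O(k)$ on $\Sigma$ and $o(k)$ as $\lambda\to0$.*

*Proof.* Since $\beta-a\in L^1_{\rm loc}$, convolution with it maps the unit ball of $L^\infty(H)$ to a bounded equicontinuous family on $\overline H$. So $\mathcal A_0$ is the identity plus a compact operator, and it suffices to show that it is injective.

Suppose $\mathcal A_0(\sigma,c)=0$. Then $\int\sigma=0$ and $A_0\sigma=-c$ on $H$. By (3.1),
$$0=\int(A_0\sigma)\bar\sigma=\lim_{\lambda\downarrow0}\int(R_\lambda\sigma)\bar\sigma=\lim_{\lambda\downarrow0}\int\frac{|\hat\sigma|^2}{\lambda+\psi}\frac{d\xi}{4\pi^2}.$$
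Take real parts and apply Fatou's lemma. Since $\operatorname{Re}(1/\psi)>0$ for $\xi\ne0$, we get $\sigma=0$ and then $c=0$.

Finally, $\mathcal A_\lambda-\mathcal A_0$ is $O(k)$ and $o(k)$ by (2.2) and Lemma 2(b). A Neumann series finishes the proof. ∎

Let $(\nu_\lambda,r_\lambda)=\mathcal A_\lambda^{-1}(0,1)$. Then $\int\nu_\lambda=1$ and $R_\lambda\nu_\lambda=\ell(\lambda)-r_\lambda$ on $H$. Also $r_\lambda=-\langle A_\lambda\nu_\lambda,\nu_\lambda^*\rangle=r_\lambda^*$. Define
$$h=-A_0\nu_0-r_0=a-r_0-N\nu_0,\qquad D(\lambda)=\ell(\lambda)-r_0,$$
$$q_\lambda=g_\lambda+N\nu_0=D(\lambda)-h+E_\lambda . \tag{3.2}$$
For $\lambda_0$ small, Lemmas 2 and 3 and (3.1) give
$$|D|\asymp|\ell-r_\lambda|\asymp\log\tfrac1k,\qquad|q_\lambda|\le C|D|,\qquad|h-E_\lambda|\le C\min\{\Lambda,\log\tfrac1k\}, \tag{3.3}$$
$$R_\lambda\nu_\lambda=q_\lambda+O(k)\ \text{ in }L^\infty(\mathbb R^2),\qquad\ell-r_\lambda=D+O(k). \tag{3.4}$$

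**Proof of Proposition 1.** For $\sigma\in L^\infty(H)$ we have $\sigma=\lambda R_\lambda\sigma-LA_\lambda\sigma$ and $|A_\lambda\sigma-A_0\sigma|\le Ck(1+|x|)$. Letting $\lambda\downarrow0$ gives $-LA_0\sigma=\sigma$. Hence
$$\phi=2\pi h$$
is stationary, and $\phi\sim\log|x|$ by Lemma 2(d).

Let $(\sigma^{(j)},c^{(j)})=\mathcal A_0^{-1}(x_j|_H,0)$ and put
$$\Phi_j=x_j-A_0\sigma^{(j)}-c^{(j)} . \tag{3.5}$$
This function is stationary because $Lx_j=0$, and $\Phi_j-x_j$ is bounded by (3.1).

Suppose $v$ is stationary and nonnegative outside a ball. Its negative part lies in $L^2$ and satisfies $v^-\le J*v^-$. So $\|v^-\|_2\le\|J^{*n}*v^-\|_2\to0$ by Plancherel's theorem, and $v\ge0$. This gives $\phi\ge0$. Applied to $\varepsilon\phi\pm v$, it shows that any stationary $v=o(\log|x|)$ vanishes. Both uniqueness claims follow.

Under $(J_\delta)$, define $\rho$ by $c_J-2\pi r_0=\log(2e^{-\gamma}/\rho)$. Then $\rho^*=\rho$, and Lemma 2(e) gives, uniformly in $x$,
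$$2\pi D=\kappa+O(k^\delta),\qquad2\pi q_\lambda=Q_\lambda+O(k^\delta),\qquad Q_\lambda=\kappa-\phi+\mathcal E(\sqrt\lambda|x|). \tag{3.6}$$
In particular we may assume $|\kappa|\asymp\log(1/k)$ on $\Sigma$. For large $|x|$ take $\lambda=1/|x|$. Both $q_\lambda(x)$ and $\mathrm K_0(\sqrt\lambda|x|)$ are then $O(|x|^{-1/2})$. So (3.6) gives $\phi(x)-\log(|x|/\rho)=O(|x|^{-\delta/2})$. ∎

## 4. A uniform formula for the semigroup

Now fix $\lambda_0$, and decrease $\vartheta>\pi/2$ so that $4|\cos\vartheta|\le\lambda_0$. For $t$ large, let $\mathcal I_t[F]$ be defined like $\mathcal L_t[F]$, but with the integral taken over $\mathcal C_t\cap\Sigma$ only.

On $\mathcal C_t$ write $\zeta=\lambda t$, so that $|\zeta|\ge1$. Changing variables gives
$$|F(\lambda)|\le K|\zeta|^p\quad\Longrightarrow\quad|\mathcal I_t[F]|\le C_pK/t, \tag{4.1}$$
and the same holds for $\mathcal L_t$. Since $\log t\le(1+\log|\zeta|)\log(1/|\lambda|)$ on $\mathcal C_t\cap\Sigma$, (3.3) gives there
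$$1/|D(\lambda)|\le C|\zeta|/\log t,\qquad|h-E_\lambda|\le Cw. \tag{4.2}$$
By Cauchy's theorem,
$$\mathcal I_t[1]=O(e^{-ct}),\qquad\mathcal I_t[g_\lambda]=Z_t+O(e^{-ct}),\qquad Z_t(x)=\int e^{ix\cdot\xi-t\psi}\chi\,\frac{d\xi}{4\pi^2}. \tag{4.3}$$
The substitution $\xi=\eta/\sqrt t$ shows that, uniformly in $x$,
$$|\nabla^jZ_t|\le C_jt^{-1-j/2},\qquad\nabla^j(Z_t-\Gamma)=o(t^{-1-j/2}). \tag{4.4}$$
Under $(J_\delta)$ it also gives $Z_t=\Gamma+O(t^{-1-\delta/2})$.

**Proposition 4.** *For all large $t$ and all $f\in X_\Omega$,*
$$\Big\|e^{tL_\Omega}f-Z_t*f+\mathcal I_t\Big[\frac{\langle f,q^*_\lambda\rangle\,q_\lambda}{D(\lambda)}\Big]\Big\|_\infty\le Ct^{-3/2}\|f\| .$$

*Proof.* **Step 1: the resolvent.** For $\Psi\in L^\infty(H)$ write $\mathcal A_\lambda^{-1}(\Psi,0)=(S_\lambda\Psi,c)$. Pairing the first equation with $\nu_\lambda^*$ gives $c=\langle\Psi,\nu_\lambda^*\rangle$. Thus
$$\int S_\lambda\Psi=0,\qquad S_\lambda1=0,\qquad R_\lambda S_\lambda\Psi=\Psi-\langle\Psi,\nu_\lambda^*\rangle\ \text{ on }H .$$
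For $\lambda\in\Sigma$ let $\Psi_\lambda=(R_\lambda f)|_H$ and
$$v_\lambda=R_\lambda f-R_\lambda S_\lambda\Psi_\lambda-\frac{\langle f,R^*_\lambda\nu_\lambda^*\rangle}{\ell(\lambda)-r_\lambda}R_\lambda\nu_\lambda . \tag{4.5}$$
Since $\langle f,R_\lambda^*\nu_\lambda^*\rangle=\langle\Psi_\lambda,\nu_\lambda^*\rangle$, we have $v_\lambda\in X_\Omega$. Also $(\lambda-L)v_\lambda=f$ in $\Omega$.

If $v\in X_\Omega$ and $(\lambda-L_\Omega)v=0$, then $\int(\lambda+\psi)|\hat v|^2=0$. The sector property preceding (2.1) forces $v=0$. Hence $\Sigma$ lies in the resolvent set of $L_\Omega$, and $v_\lambda=(\lambda-L_\Omega)^{-1}f$.

If $|\lambda|\ge\lambda_0$ and $|\arg\lambda|\le\vartheta$, then $|1+\lambda|^2\ge1+\lambda_0^2/2$. Since $\|L_\Omega+1\|\le1$, the resolvent exists and is uniformly bounded there. So the spectrum lies to the left of $\mathcal C_t$, and
$$e^{tL_\Omega}f=\mathcal L_t[(\lambda-L_\Omega)^{-1}f]=\mathcal I_t[v_\lambda]+O(e^{-ct}\|f\|). \tag{4.6}$$

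**Step 2: expansion.** For $x\in H$, the bound on $\nabla E_\lambda$ gives
$$\Psi_\lambda(x)=(g_\lambda*f)(0)+\Psi_0(x)+O(k\|f\|),$$
where
$$\Psi_0(x):=B_0f(x)-\int\big(a(x-y)-a(-y)\big)f(y)\,dy .$$
Here $|\Psi_0|\le C\|f\|$ on $H$, because $\nabla a$ is bounded. As $S_\lambda$ annihilates constants, Lemma 3 and (3.1) give
$$R_\lambda S_\lambda\Psi_\lambda=NS_0\Psi_0+O(k\|f\|)\quad\text{in }L^\infty(\mathbb R^2).$$
Apply (3.3) and (3.4) to the last term of (4.5). We obtain
$$v_\lambda=(B_0f-NS_0\Psi_0)+g_\lambda*f-\frac{\langle f,q_\lambda^*\rangle q_\lambda}{D}+O(k\|f\|)\quad\text{in }L^\infty(\mathbb R^2).$$
The first bracket is independent of $\lambda$ and bounded by $C\|f\|$. Insert this in (4.6), and use (4.3) and (4.1) with $k=t^{-1/2}|\zeta|^{1/2}$. ∎

## 5. Proofs of Theorems A and B

Define
$$V(x,t)=\frac1{2\pi}\mathcal I_t\big[q_\lambda(x)/D(\lambda)\big].$$
The function $s/\log(e+s)$ is increasing. So for fixed $\varepsilon\in(0,1]$ and $t$ large,
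$$\frac{|x|}{\sqrt t}\le\frac{3\varepsilon w}{\log t}\ \ \text{ if }|x|\le\varepsilon\sqrt t,\qquad1\le\frac{3w}{\log t}\ \ \text{ if }|x|\ge\varepsilon\sqrt t. \tag{5.1}$$

**Lemma 5.** *Uniformly in $x$,*
$$V=\frac{4\phi\Gamma}{\log^2t}+o\Big(\frac w{t\log^2t}\Big),\qquad|V|\le\frac{Cw}{t\log^2t}.$$
*Under $(J_\delta)$, also $V=U+O(t^{-1-\delta/2}/\log t)$.*

*Proof.* By Lemma 2(c), $|D(\zeta/t)-D(1/t)|\le C|\zeta|$ on the contour, and this difference tends to $-(\log\zeta)/(4\pi)$ for fixed $\zeta$. With (4.2) we get
$$\Big|\frac1{D(\zeta/t)}-\frac1{D(1/t)}\Big|\le\frac{C|\zeta|^2}{\log^2t},\qquad\log^2t\,\Big(\frac1{D(\zeta/t)}-\frac1{D(1/t)}\Big)\to4\pi\log\zeta . \tag{5.2}$$
Since $\frac1{2\pi i}\int_{\mathcal C_1}e^\zeta\log\zeta\,d\zeta=-1$, dominated convergence gives $\mathcal I_t[1/D]\sim-4\pi/(t\log^2t)$.

Let $|x|\le\varepsilon\sqrt t$. Write $q_\lambda/D=1-h/D+E_\lambda/D$, and use $|E_\lambda|\le Ck|x|$ and (5.1). This gives
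$$V=\frac{(1+o(1))\phi}{\pi t\log^2t}+O\Big(\frac{\varepsilon w}{t\log^2t}\Big),$$
with a constant independent of $\varepsilon$. In this region $4\pi t\,\Gamma=1+O(\varepsilon^2)$.

Let $|x|\ge\varepsilon\sqrt t$. Then $|q_\lambda(x)|\le C/\varepsilon$ on the contour, by Lemma 2(a). By (5.2), (4.3) and (4.4),
$$V=\frac{Z_t}{2\pi D(1/t)}+O\Big(\frac1{\varepsilon t\log^2t}\Big)=\frac{2\Gamma}{\log t}+o\Big(\frac1{t\log t}\Big).$$
In this region $\phi=(1+o(1))\big(\frac12\log t+\log(|x|/\sqrt t)\big)$, and $t\,\Gamma\log(|x|/\sqrt t)$ is bounded. So $2\Gamma/\log t=4\phi\Gamma/\log^2t+o(1/(t\log t))$. Use (5.1), let $t\to\infty$, and then let $\varepsilon\to0$. This proves the first claim. The second follows from $\phi\Gamma\le Cw/t$.

Under $(J_\delta)$, (3.3) and (3.6) give $q_\lambda/D=Q_\lambda/\kappa+O(k^\delta/|D|)$ on $\Sigma$. On the rest of the contour,
$$|\kappa|\ge\vartheta/2,\qquad\sup_x|Q_\lambda(x)|\le C(1+|\lambda|)\qquad(\lambda\in\mathcal C_t\setminus\Sigma). \tag{5.3}$$
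To bound $Q_\lambda$, use the last formula in (3.6) for $|x|\le1$, and the definition of $Q_\lambda$ with Proposition 1 for $|x|\ge1$. This part of the contour therefore contributes $O(e^{-ct})$. The last claim now follows from (4.1) and (4.2). ∎

**Lemma 6.** *Let $u_0\Lambda\in L^1$, and put*
$$\omega_1(t)=\int|u_0(y)|\min\Big(1,\frac{|y|}{\sqrt t}\Big)dy,\qquad\omega_2(t)=\int|u_0(y)|\log\Big(1+\frac{|y|}{\sqrt t}\Big)dy.$$
*Then*
$$|u-MV|\le\frac{Cw}{t\log t}\Big(\omega_1+\frac{\omega_2}{\log t}\Big)+O(t^{-3/2}).$$

*Proof.* Put $\epsilon_\lambda=\int u_0(y)E_\lambda(-y)\,dy$. By (3.2),
$$\langle u_0,q^*_\lambda\rangle=D\int u_0-\frac M{2\pi}+\epsilon_\lambda,\qquad\epsilon_\lambda\frac{q_\lambda}D=\epsilon_{1/t}\frac{q_\lambda}D+(\epsilon_\lambda-\epsilon_{1/t})\Big(1-\frac{h-E_\lambda}D\Big).$$
Since $E_\lambda=g_\lambda-g_\lambda(0)+a$, Proposition 4 and (4.3) yield
$$\begin{aligned}u-MV={}&\int u_0(y)\big[Z_t(x-y)-Z_t(x)-Z_t(-y)+Z_t(0)\big]dy\\&-2\pi\epsilon_{1/t}V+\mathcal I_t\Big[(\epsilon_\lambda-\epsilon_{1/t})\frac{h-E_\lambda}D\Big]+O(t^{-3/2}).\end{aligned}$$
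By (4.4), the bracket in the first line is at most $Ct^{-1}\min(1,|x|/\sqrt t)\min(1,|y|/\sqrt t)$. By (5.1), that integral is $O(w\omega_1/(t\log t))$.

Lemma 2(b) gives $|\epsilon_{1/t}|\le C\omega_2$, and Lemma 5 bounds $V$.

Finally, on the contour,
$$|E_\lambda(y)-E_{1/t}(y)|=\Big|\int\frac{(1-e^{iy\cdot\xi})(\lambda-t^{-1})\chi}{(\lambda+\psi)(t^{-1}+\psi)}\frac{d\xi}{4\pi^2}\Big|\le C|\lambda|\int\frac{\min(1,|y||\xi|)}{(t^{-1}+|\xi|^2)^2}d\xi .$$
The right side is at most $C|\zeta|\min(1,|y|/\sqrt t)$. Hence $|\epsilon_\lambda-\epsilon_{1/t}|\le C|\zeta|\omega_1$, and (4.1) and (4.2) bound the remaining term. ∎

Suppose $u_0\Lambda^n\in L^1$ with $n\ge1$. The region $|y|\le t^{1/4}$ contributes $O(t^{-1/4})$ to $\omega_1$ and $\omega_2$. Outside it, $\Lambda(y)\ge\frac14\log t$. Thus $\omega_1=o(\log^{-n}t)$ and $\omega_2=o(\log^{1-n}t)$, and so
$$u=MV+o\Big(\frac w{t\log^{n+1}t}\Big). \tag{5.4}$$

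**Proof of Theorem A.** The first statement is (5.4) with $n=1$, combined with Lemma 5.

If $u_0\ge0$, then $u$ dominates the solution with datum $u_01_{\{|y|<R\}}$. If also $u_0\Lambda\notin L^1$, then $\int_{|y|<R}u_0\phi^*\to\infty$ as $R\to\infty$. The second statement now follows from the first. ∎

**Proof of Theorem B.** (1) By (3.3) and (3.6), uniformly in $x$, $y$ and $\lambda\in\Sigma$,
$$\frac{q_\lambda(x)q_\lambda^*(y)}D=\frac{Q_\lambda(x)Q_\lambda^*(y)}{2\pi\kappa}+O(k^\delta).$$
Insert this and $Z_t=\Gamma+O(t^{-1-\delta/2})$ in Proposition 4. Then use (4.1) and (5.3).

(2) Here $\omega_1+\omega_2\le Ct^{-\delta/2}$. Apply Lemmas 5 and 6.

(3) Assume for now only that $|x|u_0\in L^1$. For $\lambda\in\Sigma\cup\{0\}$ let
$$(\sigma_\lambda,-m_\lambda)=\mathcal A_\lambda^{-1}\Big((A_\lambda u_0)|_H,\int u_0\Big).$$
Then $u_0-\sigma_\lambda$ has integral zero, and $A_\lambda(u_0-\sigma_\lambda)=-m_\lambda$ on $H$. By the uniqueness proved in Proposition 4,
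$$v_\lambda=(\lambda-L_\Omega)^{-1}u_0=R_\lambda\Big(u_0-\sigma_\lambda+\frac{m_\lambda}{\ell-r_\lambda}\nu_\lambda\Big). \tag{5.5}$$

Put $\mu=u_0-\sigma_0$. The functions $h^*$ and $\Phi_j^*$ vanish on $H$, while $\int\mu=0$ and $A_0\mu=-m_0$ on $H$. Using the definition of $h^*$ and (3.5),
$$\frac M{2\pi}=\langle\mu,h^*\rangle=-\langle A_0\mu,\nu_0^*\rangle=m_0,\qquad\mathbf d_j=\langle\mu,x_j\rangle-\langle A_0\mu,\sigma^{(j)*}\rangle=\int x_j\mu .$$

By Lemma 2(b) and dominated convergence, $(A_\lambda-A_0)u_0=o(k)$ uniformly on $H$. Lemma 3 then gives $\sigma_\lambda=\sigma_0+o(k)$ and $m_\lambda=m_0+o(k)$. Since $\int(\sigma_\lambda-\sigma_0)=0$, (3.1) gives $\|R_\lambda(\sigma_\lambda-\sigma_0)\|_\infty=o(k)$. By (3.3) and (3.4), $R_\lambda\nu_\lambda/(\ell-r_\lambda)=q_\lambda/D+O(k/|D|)$. So (5.5) becomes
$$v_\lambda=B_0\mu+g_\lambda*\mu+m_0\,q_\lambda/D+o(k)\quad\text{in }L^\infty(\mathbb R^2),$$
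and the remainder is $O(k)$ on all of $\Sigma$. By (4.6) and dominated convergence in $\zeta$,
$$u=Z_t*\mu+MV+o(t^{-3/2}).$$
We have $\hat\mu(\xi)=-i\mathbf d\cdot\xi+o(|\xi|)$. The substitution $\xi=\eta/\sqrt t$ therefore gives $Z_t*\mu=-\mathbf d\cdot\nabla\Gamma+o(t^{-3/2})$. This proves the assertion for $M=0$. Under $(J_1)$, Lemma 5 gives $V=U+o(t^{-3/2})$, which proves (1.2). ∎

## 6. Proof of Theorem C

**The expansion.** Let $z=|x|^2/4t$. On $\mathcal C_t$ we have $2\kappa=T-Y$ and $\sqrt\lambda|x|=2\sqrt{z\zeta}$. Since $\mathcal L_t[1]=0$, (3.6) gives
$$U=\frac1\pi\mathcal L_t\Big[\frac{\mathcal E(2\sqrt{z\zeta})-\phi(x)}{T-Y}\Big].$$
By (3.6), (4.2) and (5.3), on all of $\mathcal C_t$ the numerator is $O(w|\zeta|)$, and $|T-Y|^{-1}\le C|\zeta|/T$. Insert the identity
$$\frac1{T-Y}=\sum_{j=0}^n\frac{Y^j}{T^{j+1}}+\frac{Y^{n+1}}{T^{n+1}(T-Y)}$$
and use (4.1). This shows that $b_j\phi+F_j(z)=O(w)$ for each $j$, and that
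$$U=\frac1{\pi t}\sum_{j=0}^n\frac{b_j\phi+F_j(z)}{T^{j+1}}+O\Big(\frac w{t\,T^{n+2}}\Big). \tag{6.1}$$
Together with (5.4) and Lemma 5, this proves (1.3).

**The first coefficients.** Let $\alpha_m=\sum_{i=1}^m1/i$, and let $\Gamma_{\rm E}$ be Euler's gamma function. Hankel's formula gives, for integers $m\ge0$,
$$\frac1{2\pi i}\int_{\mathcal C_1}e^\zeta\zeta^me^{sY}d\zeta=\frac{e^{\gamma s}}{\Gamma_{\rm E}(-m-s)}=(-1)^{m+1}m!\,\big(s+\alpha_ms^2+O(s^3)\big).$$
For $m=0$ the middle expression equals $-s+\pi^2s^3/12+O(s^4)$. Hence
$$b_0=0,\qquad b_1=1,\qquad b_2=0,\qquad b_3=-\pi^2/2 .$$
The bound following Lemma 2 gives $F_j(z)=O(\sqrt z)$. So (1.3) with $n=3$ implies (1.5).

The series for $\mathrm K_0$ reads
$$\mathcal E(2\sqrt{z\zeta})=\sum_{m\ge1}\frac{(z\zeta)^m}{(m!)^2}\Big(\alpha_m-\frac{\gamma+\log z}2-\frac Y2\Big).$$
It can be integrated termwise, since the sum of the absolute values is $O(e^{C_z\sqrt{|\zeta|}})$. We find
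$$F_0=\tfrac12(e^{-z}-1),\qquad F_1=\tfrac12(e^{-z}-1)(\gamma+\log z).$$
Since $T+\gamma+\log z=2\log(|x|/\rho)$,
$$\frac{F_0}T+\frac{\phi+F_1}{T^2}=\frac{\phi\,e^{-z}}{T^2}+\frac{(1-e^{-z})\big(\phi-\log(|x|/\rho)\big)}{T^2}.$$
By Proposition 1 the last term is $O(t^{-\delta/4})$, uniformly in $x$.

For $z\ge1$ write $\mathcal E(2\sqrt{z\zeta})=\mathrm K_0(2\sqrt{z\zeta})+\frac12(\gamma+\log z)+\frac12Y$. The Bessel term is bounded on $\mathcal C_1$. The term $\gamma+\log z$ does not contribute to $F_2$, because $b_2=0$. Hence $|F_2|\le C\min(1,\sqrt z)\le Cw/T$ by (5.1). So the terms $j=2,3$ in (1.3) are $O(w/(tT^4))$, and (1.4) follows.

**Optimality of the weight.** Let $1\le p<n$. Let $X_p$ be the Banach space of $f\in X_\Omega$ with norm $\|f\|+\|f\Lambda^p\|_1<\infty$. Let $\mathcal R_t:X_p\to L^\infty$ be the bounded linear map sending $u_0$ to the remainder in (1.3) multiplied by $tT^{n+1}/w$.

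Take $u_0=1_B$, where $B$ is a unit disc whose centre is at distance $\sqrt t$ from the origin. Its norm is $O(T^p)$, and $M\sim\frac\pi2\log t$. For $\lambda$ on the contour, $q_\lambda$ and $q_\lambda^*$ are bounded on $B$. So Proposition 4 gives $tu(x,t)\to\frac14$ for $x\in B$. On the other hand, by (6.1) and Lemma 5, $t$ times the main term in (1.3) tends to $\frac14e^{-1/4}$ on $B$.

Hence $\|\mathcal R_t\|\ge cT^{n-p}\to\infty$. By the uniform boundedness principle, (1.3) fails for some $u_0\in X_p$. ∎

## 7. Proof of Theorem D

**Step 1: the absorption term.** Let $G=1_H(J*u)$, so that $\partial_tu=Lu-G$ in the whole plane. For $x$ outside $H\cup\operatorname{supp}u_0$, Duhamel's formula gives
$$u(x,t)=\int W(x-y,t)u_0(y)\,dy-\int_0^t\!\!\int_HW(x-y,t-s)G(y,s)\,dy\,ds. \tag{7.1}$$
Since $J$ has compact support, Theorem A gives
$$|G(y,s)|\le\frac C{(1+s)\log^2(e+s)}. \tag{7.2}$$
For $\lambda>0$ we have $(\lambda-L)v_\lambda=u_0-\int_0^\infty e^{-\lambda s}G\,ds$. Compare with (5.5) and integrate in space. As $\lambda\downarrow0$,
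$$\int u_0-\int_0^\infty\!\!\int_He^{-\lambda s}G\,dy\,ds=\frac{m_\lambda}{\ell(\lambda)-r_\lambda}=\frac{2M+o(1)}{\log(1/\lambda)}. \tag{7.3}$$

**Step 2: Cramér's exponential tilt.** Let $\Xi(\theta)=\int(e^{\theta\cdot y}-1)J(y)\,dy$. This function is smooth and equals $|\theta|^2+O(|\theta|^3)$. By the inverse function theorem there is a small $\theta$ with $\nabla\Xi(\theta)=x/t$. Put $\lambda=\Xi(\theta)$. Then
$$\lambda\sim|\theta|^2\sim\frac{|x|^2}{4t^2},\qquad\lambda\to0,\qquad\lambda t\to\infty .$$
Set $J_\theta(y)=e^{\theta\cdot y}J(y)$, $\psi_\theta=1+\lambda-\hat J_\theta$, and
$$W_\theta(y,s)=e^{\theta\cdot y-\lambda s}W(y,s)=e^{-(1+\lambda)s}\sum_{n\ge1}\frac{s^n}{n!}J_\theta^{*n}(y).$$
Since $J_\theta\ge cJ$, we have $\operatorname{Re}\psi_\theta\ge c\min(1,|\xi|^2)$. Also
$$\psi_\theta(\xi)=i\xi\cdot x/t+|\xi|^2+O(|\theta||\xi|^2+|\xi|^3).$$

The term $n=1$ of $W_\theta$ is $O(se^{-s})$. For $|\xi|\ge1$, the Fourier transform of the sum of the other terms is at most $s^2e^{-cs}|\hat J_\theta|^2$. Since $J_\theta$ is bounded in $L^2$, Fourier inversion gives
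$$W_\theta(y,s)=\int_{|\xi|\le1}e^{iy\cdot\xi-s\psi_\theta}\frac{d\xi}{4\pi^2}+O(e^{-cs}),$$
uniformly in $y$ and small $\theta$. It follows that $W_\theta(y,s)\le C/(1+s)$ and $tW_\theta(x,t)\to1/(4\pi)$. For $s\in[t/2,t]$, the integral has $y$-gradient $O(t^{-3/2})=O(\sqrt\lambda/t)$ and $s$-derivative $O(|\theta|t^{-3/2}+t^{-2})=O(\lambda/t)$.

For $y$ in a fixed bounded set, the ratio
$$\Theta(y,s)=\frac{W(x-y,t-s)}{W(x,t)}=e^{\theta\cdot y-\lambda s}\frac{W_\theta(x-y,t-s)}{W_\theta(x,t)}$$
therefore satisfies
$$|\Theta-e^{-\lambda s}|\le Ce^{-\lambda s}(\sqrt\lambda+\lambda s)\quad(0\le s\le \tfrac t2),\qquad0\le\Theta\le\frac{Ct\,e^{-\lambda t/2}}{1+t-s}\quad(\tfrac t2\le s\le t).$$

**Step 3: conclusion.** Divide (7.1) by $W(x,t)$, and use these bounds together with (7.2). The quotient $u(x,t)/W(x,t)$ differs from the left side of (7.3) by at most
$$C\Big(\sqrt\lambda+\int_0^\infty\frac{\lambda e^{-\lambda s}}{\log^2(e+s)}\,ds+\frac{e^{-\lambda t/2}}{\log t}\Big).$$
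Splitting at $s=\lambda^{-1/2}$ shows that the integral is $O(\log^{-2}(1/\lambda))$. Since $\lambda t\to\infty$, we have $\log t\ge\log(1/\lambda)$, so the whole expression is $o(1/\log(1/\lambda))$. Finally, $\log(1/\lambda)\sim2\log(t/|x|)$, and the theorem follows from (7.3). ∎
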